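\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Semiconjugacies and unbounded criticality]{Semiconjugacies, unbounded criticality and non-landing rays}
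\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a geometrically finite transcendental entire function. Its Julia set $\J(f)$ is known to be a quotient of the Julia set of a disjoint type map if $\J(f)$ contains no asymptotic value and the local degree of $f$ is bounded on $\J(f)$. We replace this hypothesis by one that is necessary and sufficient. When it fails, $f$ is not even conjugate on its escaping set to any disjoint type map. For functions of finite order the condition is an explicit growth condition, and it always holds if the order is less than one. This bound is sharp: we construct a postsingularly finite function of order one that has no asymptotic values and has a dynamic ray that does not land. This answers a question of Bergweiler and Rempe and disproves a dichotomy proposed by Rempe.
\end{abstract}

\maketitle

\section{Introduction}

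A transcendental entire function is of \emph{disjoint type} if its Fatou set is connected and contains the postsingular set as a compact subset. If $f$ has a bounded set of singular values, then $z\mapsto f(\lambda z)$ is of disjoint type for all small $\lambda\neq0$. One would like to use this map as a model for $f$, just as angle multiplication is a model for a polynomial with connected and locally connected Julia set. (Notation and background are collected in Section~\ref{sec_prel}.)

Rempe \cite{R09} showed that this is possible when $f$ is hyperbolic, and Mihaljevi\'c-Brandt \cite[Theorem 1.2]{MB12} extended his result to strongly subhyperbolic maps. Alhamed, Rempe and Sixsmith \cite{ARS} call $f$ \emph{docile} if the natural bijection between the escaping sets of the model and of $f$ extends continuously to the Julia set and to infinity. They consider maps that are \emph{geometrically finite}, meaning that $S(f)\cap\F(f)$ is compact and $P(f)\cap\J(f)$ is finite. These are the subhyperbolic maps together with their analogues having parabolic cycles. Their theorem states that such a map is docile if it has \emph{bounded criticality}, that is, if $\J(f)$ contains no asymptotic value and the local degree is bounded on $\J(f)$. The same hypothesis appears in the work of Pardo-Sim\'on \cite{PS} on maps with escaping critical values.

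In this article we determine exactly which geometrically finite maps are docile. Let $f$ be such a map. For every $v\in P(f)\cap\J(f)$ choose a round disk $D(v)$ centred at $v$ whose closure contains no singular value, except possibly $v$. We call the components of $f^{-1}(D(v))$ the \emph{islands} over $v$. Choose also $R$ with $P(f)\subset\{|z|<R\}$. An \emph{outer preimage} of an island $V$ is a component $Y$ of $f^{-n}(V)$, for some $n\geq0$, such that $f(Y),\dots,f^n(Y)$ lie in $\{|z|>R\}$.

\begin{Definition}[negligible criticality]\label{def_negl}
A geometrically finite map $f$ has \emph{negligible criticality} if $\J(f)$ contains no asymptotic value and, for every $\eps>0$, only finitely many islands have an outer preimage of spherical diameter greater than $\eps$.
\end{Definition}

The condition on islands involves only the first preimages of finitely many disks and the behaviour of $f$ where it is large. It puts no bound on the local degree.

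\begin{Theorem}\label{thm_main}
For a geometrically finite transcendental entire function $f$ the following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is docile.
\item Whenever $g(z)=f(\lambda z)$ is of disjoint type, there is a continuous surjection $\phi:\J(g)\to\J(f)$ with $f\circ\phi=\phi\circ g$ that restricts to a homeomorphism $I(g)\to I(f)$.
\item There are a transcendental entire function $h$ of disjoint type and a homeomorphism $\psi:I(h)\to I(f)$ with $f\circ\psi=\psi\circ h$.
\item $f$ has negligible criticality.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof works for any choice of $R$ and of the disks $D(v)$, so (d) does not depend on them. Statement (b) is the conclusion of \cite[Theorem 1.2]{MB12}, and the consequences drawn from it there carry over. Thus under (d) the escaping set is disconnected, and if $f$ also has finite order, then $\J(f)$ is a pinched Cantor bouquet and all dynamic rays land (compare \cite{RRRS,BJR}).
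\end{Remark}

Condition (d) can be read off from the growth of $f$ and of its local degrees.

\begin{Theorem}\label{thm_growth}
Let $f$ be geometrically finite of order $\rho\leq\infty$, with no asymptotic value in $\J(f)$. Suppose that $\deg(f,z)=O(|z|^{\alpha})$ as $z\to\infty$ in $\J(f)$, where $\alpha>0$ and
\[
\frac1\alpha+\frac1\rho>2 .
\]
Then $f$ is docile. In particular, any $\alpha<1/2$ suffices, whatever the order.
\end{Theorem}

\begin{Corollary}\label{cor_order}
Every geometrically finite transcendental entire function of order less than one is docile.
\end{Corollary}

For finite order there is an exact criterion. Let $A:[0,\infty)\to[0,\infty)$ be the increasing homeomorphism defined by
\[
A(x)=x\quad(0\leq x\leq1),\qquad A(e^x)=A(x)+1 .
\]
So $A(x)$ measures the height of $x$ as a tower of exponentials. For a bounded set $V$, let $r_-(V)$ and $r_+(V)$ be the infimum and the supremum of $|z|$ on $V$.

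\begin{Theorem}\label{thm_finite}
Let $f$ be geometrically finite of finite order, with no asymptotic value in $\J(f)$. Then $f$ is docile if and only if $A(r_+(V))-A(r_-(V))\to0$ as $V$ runs through the islands.
\end{Theorem}

Both alternatives occur, even for postsingularly finite maps.

\begin{Theorem}\label{thm_example}
Let $d_1,d_2,\dots$ be positive even integers and $N_k=d_1+\dots+d_k$. There is an entire function $f$ of order at most one without asymptotic values, with $P(f)=\{0,1\}$, $\J(f)=\C$ and $\deg(f,z)=O(|z|)$, whose zeros have multiplicities $d_1,d_2,\dots$, and which has the following properties.
\begin{enumerate}[(a)]
\item $f$ is docile if and only if $A(N_k)-A(N_{k-1})\to0$.
\item If $A(N_k)-A(N_{k-1})$ is unbounded, then $f$ has a dynamic ray that does not land.
\end{enumerate}
\end{Theorem}

For instance, $d_k=2^{2^k}$ gives a docile map, while $d_{k+1}=2^{d_k}$ does not. So the bound in Corollary~\ref{cor_order} is sharp, and Theorem~\ref{thm_growth} fails for $\alpha=\rho=1$. We do not know whether Theorem~\ref{thm_growth} is sharp for $\rho>1$.

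These results settle several questions. The introduction of \cite{MB12} conjectures that an asymptotic value in the Julia set of a subhyperbolic map rules out a conjugacy with a disjoint type map on the escaping sets. Such a value was known to rule out docility \cite[\S8.8]{BeRe}, which concerns one particular bijection. The implication (c)$\Rightarrow$(d) excludes every conjugacy, and so proves the conjecture. The same introduction asks what happens when the local degree is unbounded, and \cite[Appendix B]{MB12} gives a Poincar\'e function as a test case. That function has order less than one, so it is docile. Bergweiler and Rempe \cite[Question 8.29]{BeRe} ask whether a geometrically finite map with no asymptotic value in its Julia set can fail to be docile. By Theorem~\ref{thm_example}(a) it can. Finally, Rempe \cite[Appendix A]{R07} proposed that all dynamic rays of a postsingularly finite function of finite order should land when there are no asymptotic values. Theorem~\ref{thm_example}(b) disproves this.

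The proofs in \cite{MB12,ARS} use an expanding orbifold metric, and no suitable orbifold exists when the local degree is unbounded. We use the following result instead. It needs neither a rate of contraction nor geometric finiteness.

\begin{Theorem}\label{thm_shrink}
Let $f$ be a transcendental entire function with bounded postsingular set. Suppose that every point of $\J(f)$ has a neighbourhood $U$ such that the spherical diameters of the components of $f^{-n}(U)$ tend to zero uniformly as $n\to\infty$. Then $f$ is docile.
\end{Theorem}

By a theorem of Bergweiler and Morosawa \cite[Theorem 1]{BM}, the assumption on preimages holds if $f$ is \emph{semihyperbolic}, that is, if around every point of $\J(f)$ there is a disk $U$ such that the maps $f^n$ are proper and of uniformly bounded degree on the components of $f^{-n}(U)$. So every semihyperbolic function with bounded postsingular set is docile.

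\subsection*{Structure of the article}
Section~\ref{sec_exp} contains estimates for the hyperbolic metric. In Section~\ref{sec_semi} we construct the semiconjugacy, proving Theorem~\ref{thm_shrink} and the sufficiency of negligible criticality. Its necessity is shown in Section~\ref{sec_nec}. Section~\ref{sec_growth} treats the growth conditions, and Appendix~\ref{app} the examples.

\section{Preliminaries}\label{sec_prel}

Throughout, $f$ is a transcendental entire function with bounded postsingular set. We write $D_r=\{|z|<r\}$ and $E_r=\{|z|>r\}$. The symbol $\diam$ always means \emph{spherical} diameter. The density of the hyperbolic metric of an open set $U$, taken on each component, is $\rho_U$. The letter $C$ stands for a positive constant that may change from line to line.

\subsection{Background on holomorphic dynamics}
The Fatou, Julia and escaping sets of $f$ are $\F(f)$, $\J(f)$ and $I(f)$. The singular set $S(f)$ is the closure of the set of critical and finite asymptotic values. The postsingular set $P(f)$ is the closure of $\bigcup_{n\geq0}f^n(S(f))$; it has at least two points. The set $I(f)$ is a dense subset of $\J(f)$; see \cite{EL}.

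An \emph{$n$-th pullback} of $X\subset\C$ is a connected set $Y$ with $f^n(Y)\subset X$. We put
\[
\delta_n(X)=\sup\{\diam Y: Y\text{ is an $n$-th pullback of }X\},\qquad \delta(X)=\sup_{n\geq0}\delta_n(X).
\]
The following facts are standard.

\begin{Lemma}\label{lem_normal}
\begin{enumerate}[(a)]
\item Let $U$ be a simply connected domain that meets $\J(f)$ but not $P(f)$. Then $\delta_n(X)\to0$ for every compact $X\subset U$.
\item Let $Q$ be compact and disjoint from $P(f)$. Then $\delta(X)\to0$ as $\diam X\to0$, uniformly over sets $X$ that meet $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a simply connected domain disjoint from $P(f)$, all branches of all $f^{-n}$ are defined and omit $P(f)$. They form a normal family, and (b) follows by equicontinuity. If in (a) branches of $f^{-n_k}$ with $n_k\to\infty$ had a nonconstant limit, then $(f^{n_k})$ would be bounded near a point of $\J(f)$, which is impossible.
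\end{proof}

Let $P(f)\cup\{f(0)\}\subset D_{r_0}$ and $H=\{\Rea\zeta>\log r_0\}$. The components of $f^{-1}(E_{r_0})$ are the \emph{tracts} of $f$. They are simply connected and omit $0$. There is a map $F$ with $\exp\circ F=f\circ\exp$ that sends every component of $\exp^{-1}(f^{-1}(E_{r_0}))$ conformally onto $H$. By \cite[Lemma 1]{EL},
\begin{equation}\label{eq_EL}
|F'(\zeta)|\geq\frac{\Rea F(\zeta)-\log r_0}{4\pi}.
\end{equation}

If $f$ is geometrically finite, then $P(f)$ is bounded, $\F(f)$ consists of attracting and parabolic basins, and all periodic points in $\J(f)$ are repelling or parabolic \cite[Proposition 2.5]{MB10}. An island $V$ over $v$ is of one of two kinds. It may be a bounded Jordan domain containing exactly one preimage $c$ of $v$, its \emph{centre}; then $f:V\to D(v)$ is proper of degree $\deg(f,c)$. Otherwise $f:V\to D(v)\setminus\{v\}$ is a universal covering. Islands of the second kind exist if and only if $v$ is an asymptotic value. Only finitely many islands meet a given compact set. We fix a concentric disk $D^+(v)$, larger than $D(v)$ by a factor $q>1$, whose closure also contains no other singular value. We write $V^+$ for the component of $f^{-1}(D^+(v))$ containing $V$.

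We shall need the landing theorem of Benini and Rempe.

\begin{Theorem}[{\cite[Theorem 1.1]{BR}}]\label{thm_BR}
Let $P(f)$ be bounded and let $p$ be a repelling or parabolic periodic point. Then there are an unbounded connected set $G\subset I(f)$ and $k\geq1$ such that $\cl G=G\cup\{p\}$ and $f^k(G)=G$.
\end{Theorem}

\subsection{Background on docile functions}\label{subs_docile}
We follow \cite[Section 2]{ARS}. Choose $L>K$ with $P(f)\subset D_K$ and $f(\cl{D_K})\subset D_L$. Put $\lambda=K/L$ and $g(z)=f(\lambda z)$. Then $g$ is of disjoint type and $\cl{D_L}\subset\F(g)$. For $w\in\J(g)$ define a curve $\Gamma_w:[0,\infty)\to\C\setminus P(f)$ by
\[
\Gamma_w(t)=(1-(1-\lambda)t)\,w\quad(0\leq t\leq1),\qquad f(\Gamma_w(t+1))=\Gamma_{g(w)}(t)\quad(t\geq0).
\]
The maps $\theta_n(w)=\Gamma_w(n)$, with $\theta_n(\infty)=\infty$, are continuous on $\J(g)\cup\{\infty\}$. On $I(g)$ they converge pointwise to a bijection $\theta:I(g)\to I(f)$ with $f\circ\theta=\theta\circ g$. The function $f$ is \emph{docile} if $\theta$ extends to a continuous map $\J(g)\cup\{\infty\}\to\J(f)\cup\{\infty\}$. This is certainly so if the $\theta_n$ converge uniformly in the spherical metric.

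It is shown in \cite[Section 2]{ARS} that for a docile function the extension maps $\J(g)$ onto $\J(f)$, is a semiconjugacy, and restricts to a homeomorphism $I(g)\to I(f)$. Any two disjoint type maps of the form $f(\lambda z)$ are conjugate on their Julia sets by a homeomorphism of the plane \cite[Theorem 3.1]{R09}. This gives (a)$\Rightarrow$(b) in Theorem~\ref{thm_main}, and (b)$\Rightarrow$(c) is trivial. It remains to prove (d)$\Rightarrow$(a) and (c)$\Rightarrow$(d).

\section{Expansion and shrinking}\label{sec_exp}

For any $K$ with $P(f)\subset D_K$, let
\[
B=B(K)=\{z:|f^n(z)|\leq K\text{ for all }n\geq0\},\qquad W=W(K)=\C\setminus B .
\]
The set $B$ is compact and forward invariant, and it contains $P(f)$. By the maximum principle $W$ is connected. Thus $W$ is a hyperbolic domain containing $E_K$, we have $f^{-1}(W)\subset W$, and $f:f^{-1}(W)\to W$ is a covering. The derivative of $f$ with respect to the hyperbolic metric of $W$ therefore has norm
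\[
\|Df(z)\|_W=\rho_{f^{-1}(W)}(z)/\rho_W(z)\geq1\qquad(z\in f^{-1}(W)).
\]
Since $W$ omits two finite points, spherical length is at most a constant times hyperbolic length in $W$. The next lemma is a version of \cite[Lemma 5.1]{R09}.

\begin{Lemma}\label{lem_exp}
We have $\|Df(z)\|_W\to\infty$ as $z\to\infty$ in $f^{-1}(W)$. If $K'>K$, then the infimum of $\|Df\|_W$ over $f^{-1}(W)\setminus D_{K'}$ is greater than $1$.
\end{Lemma}

\begin{proof}
There is a curve to infinity on which $|f|=r_0+1$. Hence the images under $f$ of large circles about $0$ have spherical diameters bounded below. If $\{r<|z|<Cr\}\subset f^{-1}(W)$, then the image of the core circle has length at most $2\pi^2/\log C$ in $W$. So there is $C$ such that $f^{-1}(B)$ meets $\{r<|z|<Cr\}$ for all large $r$.

Fix $b\in B$. For large $z\in f^{-1}(W)$ choose $b'\in f^{-1}(B)$ with $|z|<|b'|<C|z|$. As $\rho_{\C\setminus\{0,1\}}$ has a positive lower bound on bounded sets, rescaling gives
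\[
\rho_{f^{-1}(W)}(z)\geq\rho_{\C\setminus\{b,b'\}}(z)\geq\frac1{C|z|},\qquad\text{while}\qquad\rho_W(z)\leq\frac1{|z|\log(|z|/K)} .
\]
This proves the first claim. For the second it remains to consider a compact annulus $\{K'\leq|z|\leq r\}$. Take $b'\in f^{-1}(B)\cap E_r$. On the annulus, $\|Df\|_W$ is at least $\rho_{W\setminus\{b'\}}/\rho_W$, which is continuous and greater than $1$.
\end{proof}

\begin{Lemma}\label{lem_dense}
\begin{enumerate}[(a)]
\item Every point of $\F(f)$ has a neighbourhood that some iterate of $f$ maps into $B$.
\item There is a nonincreasing sequence $\eps_n\to0$, $n\geq0$, such that every lift under $f^n$ of a curve of hyperbolic length $\ell$ in $W$ has spherical length at most $\eps_n\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $K_0<K_1<K$ with $P(f)\subset D_{K_0}$. We claim that the points with $\limsup|f^n(z)|\leq K_1$ are dense in $\C$. If a disk $U$ contains none of them, then all iterates map $U$ into $W(K_0)$. By Pick's theorem, $\|Df^n(z)\|_{W(K_0)}$ is then bounded in $n$ for $z\in U$. But the orbit of $z$ visits $E_{K_1}$ infinitely often, which contradicts Lemma~\ref{lem_exp} for $W(K_0)$.

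Part (a) follows from the claim and equicontinuity. The claim also shows that the increasing sets $f^{-n}(B)$ have dense union, so they are $\eps$-dense in the sphere for any $\eps>0$ once $n$ is large. Comparing with a sphere punctured at three nearby points, we see that the ratio of $\rho_{f^{-n}(W)}$ to the spherical density tends to infinity uniformly. This gives (b), since $f^n:f^{-n}(W)\to W$ is a local isometry.
\end{proof}

From now on $K$ is as in Section~\ref{subs_docile} and $r_0\geq K$. For a simply connected domain $X\subset E_{r_0}$, let $\widetilde X$ be a component of $\exp^{-1}(X)$, and let $\Delta(X)$ be its diameter in the hyperbolic metric of $H$.

\begin{Lemma}\label{lem_Delta}
For all $C,\eps>0$ there is $r$ such that $\delta(X)\leq\eps$ whenever $X\subset E_r$ is a simply connected domain with $\Delta(X)\leq C$.
\end{Lemma}

\begin{proof}
Every curve in $X$ is homotopic in $E_{r_0}\subset W$, with fixed endpoints, to a curve of length at most $\Delta(X)$. Hence $\delta_n(X)\leq\eps_nC$, which is at most $\eps$ for large $n$. For each of the finitely many other $n$, the set $f^{-n}(E_r)$ lies in a small spherical neighbourhood of $\infty$ when $r$ is large.
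\end{proof}

\begin{Lemma}\label{lem_outer}
Let $f$ be geometrically finite with no asymptotic value in $\J(f)$. Then $f$ has negligible criticality if and only if $\delta(V)\to0$ as $V$ runs through the islands. In particular, Definition~\ref{def_negl} does not depend on $R$.
\end{Lemma}

\begin{proof}
The ``if'' part is clear. For the converse let $V\subset E_R$ be an island, and let $Y_0=V,Y_1,\dots,Y_n$ be such that $Y_{i+1}$ is a component of $f^{-1}(Y_i)$. If $Y_n$ is not an outer preimage, let $i\geq1$ be the first index with $Y_i\not\subset E_R$. Then $Y_i$ is an outer preimage, so $\diam Y_i$ is small when $V$ is far from the origin. Moreover $Y_i$ meets the compact set $\{z:|z|\leq R\leq|f(z)|\}$, which is disjoint from $P(f)$. By Lemma~\ref{lem_normal}(b), $\diam Y_n\leq\delta(Y_i)$ is small too.
\end{proof}

\section{Construction of a semiconjugacy}\label{sec_semi}

\subsection{Shrinking implies docility}
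The following statement contains Theorem~\ref{thm_shrink}. The intersection with $W$ will allow us to treat parabolic points.

\begin{Theorem}\label{thm_shrinkW}
Suppose that every point of $\J(f)$ has a neighbourhood $U$ with $\delta_n(U\cap W)\to0$. Then the maps $\theta_n$ converge uniformly in the spherical metric. In particular, $f$ is docile.
\end{Theorem}

\begin{proof}
For $w\in\J(g)$ put $\gamma_i(w)=\Gamma_w([i,i+1])$. There is $L'>L$ with $|w|\geq L'$ on $\J(g)$. So $\gamma_0(w)$ lies in $E_K$, and its hyperbolic length there, and hence in $W$, is at most $\ell=\log(1/\lambda)/\log(L'/L)$. The curve $\gamma_i(w)$ is a lift of $\gamma_0(g^i(w))$ under $f^i$. Therefore $\Gamma_w([n,\infty))\subset f^{-n}(W)$ and $\diam\gamma_i(w)\leq\eps_i\ell$.

By Lemma~\ref{lem_exp} there is $R>K$ with $\|Df\|_W\geq2$ on $f^{-1}(W)\cap E_R$. Let $Q=\J(f)\cap\cl{D_R}$, which we may assume to be nonempty. Cover $Q$ by finitely many of the neighbourhoods $U$. Let $\eta>0$ be any number so small that each closed spherical disk of radius $2\eta$ centred on $Q$ lies in one of them. We choose three integers, in this order.
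\begin{itemize}
\item $N\geq1$ is such that $\delta_j(U\cap W)\leq\eta/3$ for all $j\geq N$ and all $U$ in the cover.
\item $M\geq N$ is such that $\eps_0\ell\sum_{i\geq M}2^{N-i}\leq\eta/3$.
\item $n\geq1$ is such that $M\eps_n\ell\leq\eta/3$, and such that $f^{-n}(W)\cap\cl{D_R}$ lies within spherical distance $\eta$ of $Q$. The latter is possible by Lemma~\ref{lem_dense}(a) and compactness.
\end{itemize}
We show by induction on the integer $T\geq n$ that
\begin{equation}\label{eq_ind}
\diam\Gamma_w([n,T])\leq\eta\qquad\text{for all }w\in\J(g).
\end{equation}
Since $\eta$ is arbitrarily small, this proves the theorem.

The case $T=n$ is trivial. Let $T>n$, and for $0\leq m<T-n$ put
\[
X_m=f^m\bigl(\Gamma_w([n+m,T])\bigr)=\Gamma_{g^m(w)}([n,T-m]).
\]
Let $j$ be the least integer with $N\leq j<T-n$ for which $X_j$ meets $\cl{D_R}$. If there is none, let $j=T-n$. We split $\Gamma_w([n,T])$ into three parts.

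The first part is $\Gamma_w([n+j,T])$. If $j=T-n$, it is a point. Otherwise it is a $j$-th pullback of $X_j$. By the induction hypothesis $\diam X_j\leq\eta$, and $X_j$ meets $f^{-n}(W)\cap\cl{D_R}$. So $X_j$ lies in one of the sets $U\cap W$, and the first part has diameter at most $\eta/3$.

The second part consists of the curves $\gamma_{n+i}(w)$ with $0\leq i<\min(j,M)$. Their diameters sum to at most $M\eps_n\ell\leq\eta/3$.

The third part consists of the curves $\gamma_{n+i}(w)$ with $M\leq i<j$. For $N\leq m\leq i$ we have $f^m(\gamma_{n+i}(w))\subset X_m\subset E_R$, by the choice of $j$. So at least $i-N$ of the steps that take $\gamma_{n+i}(w)$ to $\gamma_0(g^{n+i}(w))$ expand the metric of $W$ by a factor of $2$ or more, and no step contracts it. Hence $\gamma_{n+i}(w)$ has spherical length at most $\eps_0\ell\,2^{N-i}$. These lengths sum to at most $\eta/3$, and \eqref{eq_ind} follows.
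\end{proof}

\subsection{Geometrically finite maps}

\begin{proof}[Proof of Theorem~\ref{thm_main}, (d)$\Rightarrow$(a)]
We verify the hypothesis of Theorem~\ref{thm_shrinkW}. At points of $\J(f)\setminus P(f)$ it holds by Lemma~\ref{lem_normal}(a). It remains to consider the finite set $P_\J=P(f)\cap\J(f)$.

For $y\in P_\J$ choose a small disk $U_y\subset D(y)$ centred at $y$. Each component $V$ of $f^{-1}(U_y)$ lies in its own island, whose centre we denote by $c(V)$. By Lemma~\ref{lem_outer}, $\delta(V)\to0$ as $V$ runs through these components. Only finitely many islands meet $P(f)$. So we can take the $U_y$ so small that, whenever $c(V)\notin P(f)$, the closure of $V$ lies in a simply connected domain disjoint from $P(f)$. For each such $V$ we have $\delta_n(V)\to0$, by Lemma~\ref{lem_normal}(a).

Fix $y_0\in P_\J$ and a neighbourhood $U$ of $y_0$. A \emph{chain} is a finite sequence $y_0,y_1,\dots$ in $P_\J$ with $f(y_{m+1})=y_m$. Given a chain, put $X_0=U\cap W$, and let $X_{m+1}$ be the part of $f^{-1}(X_m)$ that lies in the component of $f^{-1}(U_{y_m})$ containing $y_{m+1}$.

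\begin{Claim}
If $U$ is small enough, then $X_m\subset U_{y_m}$ for all chains and all $m$, and $\sup_{z\in X_m}|z-y_m|\to0$ as $m\to\infty$, uniformly over all chains.
\end{Claim}

The nonperiodic points of a chain are distinct and come at its end, so there are at most $\#P_\J$ of them. By continuity it thus suffices to consider the chain that runs backwards around a cycle. There $X_m$ is the image of $X_0$ under local inverse branches along the cycle. If the cycle is repelling, the claim is clear. If it is parabolic, we use the flower theorem \cite[\S10]{Mil}. A small punctured neighbourhood of $y_0$ is covered by attracting petals, whose forward orbits stay in $D_K$, and by repelling petals, whose images under the inverse branches stay near the cycle and converge to it uniformly. The attracting petals and $y_0$ lie in $B$. So $X_0$ lies in the repelling petals, and the claim follows.

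Let $\eps>0$. All but finitely many components $V$ satisfy $\delta(V)\leq\eps$. Call $V$ \emph{exceptional} if $\delta(V)>\eps$ and $c(V)\notin P(f)$. There is $m_0$ such that $\delta_m(V)\leq\eps$ for all exceptional $V$ and all $m\geq m_0$. By the claim and Lemma~\ref{lem_normal}(b) there is also $i_0$ such that, for every chain and every $i\geq i_0$,
\[
\diam X_i\leq\eps,\quad\text{and}\quad\delta\bigl(V\cap f^{-1}(X_i)\bigr)\leq\eps\ \text{ for each exceptional $V$ over $y_i$.}
\]

Now let $n>i_0+m_0$, let $Y$ be an $n$-th pullback of $U\cap W$, and put $Y_m=f^{n-m}(Y)$. Then $Y_0\subset X_0$. If $m<n$ and $Y_m\subset X_m$ for a chain $y_0,\dots,y_m$, then $Y_{m+1}$ lies in one component $V$ of $f^{-1}(U_{y_m})$. If $c(V)\in P_\J$, we extend the chain by $y_{m+1}=c(V)$ and obtain $Y_{m+1}\subset X_{m+1}$.

If this process reaches $m=n$, then $\diam Y\leq\eps$. Otherwise there is $i<n$ with $Y_{i+1}\subset V\cap f^{-1}(X_i)$ and $c(V)\notin P(f)$. Then $V$ is not exceptional, or $i\geq i_0$, or $n-i-1\geq m_0$. In each case $\diam Y\leq\eps$. Hence $\delta_n(U\cap W)\to0$.
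\end{proof}

\section{Conjugacies on escaping sets}\label{sec_nec}

In this section we prove (c)$\Rightarrow$(d). By Lemma~\ref{lem_outer} we may assume that $\log R\geq\log r_0+8\pi$. The argument for the first lemma is taken from Rempe's study of Julia continua \cite{R16}.

\begin{Lemma}\label{lem_cont}
Let $Z\subset\C$ be a nondegenerate continuum with $|f^j|\geq R$ on $Z$ for all $j\geq1$. Then $Z$ meets $I(f)$.
\end{Lemma}

\begin{proof}
Each $f^j(Z)$, $j\geq0$, lies in a tract. So $Z$ lifts under $\exp$ to a continuum $\widetilde Z$, and each $F^j(\widetilde Z)$ lies in one component of the domain of $F$. For $s>0$ let $Z_n(s)=\{\zeta\in\widetilde Z:\Rea F^n(\zeta)\leq s\}$. The set $\{z:|z|\leq e^s,\ |f(z)|\geq R\}$ is a compact subset of finitely many tracts. Hence $F^n(Z_n(s))$ has Euclidean diameter at most some $C(s)$, independent of $n$. By \eqref{eq_EL} the branches of $F^{-1}$ contract the half-plane $\{\Rea\zeta\geq\log R\}$ by a factor of at least $2$. So $Z_n(s)$ has Euclidean diameter at most $2^{-n}C(s)$.

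A point of $\widetilde Z$ that does not correspond to an escaping point belongs, for some integer $s$, to infinitely many of the $Z_n(s)$. Such points therefore form a set of one-dimensional Hausdorff measure zero, which cannot be all of $\widetilde Z$.
\end{proof}

Now let $f$ be geometrically finite, and let $h$ and $\psi$ be as in (c).

\begin{Proposition}\label{prop_leg}
For every $v\in P(f)\cap\J(f)$ there is a connected set $\Lambda\subset D(v)\cap I(f)$ with $v\in\cl\Lambda$ and the following properties.
\begin{enumerate}[(i)]
\item Every point of $f^{-n}(\Lambda)$ lies in a connected set $\Lambda'$ with $f^n(\Lambda')=\Lambda$. We call such a set a \emph{lift} of order $n$.
\item If $\Lambda_k$ are lifts of orders $n_k\to\infty$, and some points $y_k\in\Lambda_k$ converge to a point of $I(f)$, then $\diam\Lambda_k\to0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
There is a bounded Jordan domain $D\supset S(h)$ with $h(\cl D)\subset D$ \cite[Section 2]{MB12}. Put $\Omega=\C\setminus\cl D$. The components of $h^{-1}(\Omega)$, which we call the tracts of $h$, are simply connected subsets of $\Omega$ and cover $\J(h)$. On them $h$ uniformly expands the hyperbolic metric of $\Omega$ \cite[Lemma 5.1]{R09}. A connected subset of $\J(h)$ lies in one tract together with its closure, and all branches of $h^{-n}$ are defined on that tract.

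Let $p=f^s(v)$ be periodic, and take $G$ and $k$ from Theorem~\ref{thm_BR}. We first show that the set $\psi^{-1}(G\cap\{|z-p|\leq1\})$ is bounded. The set $G'=\psi^{-1}(G)$ is connected and $h^k(G')=G'$. So $G'$ lies in a tract $T$ of $h$, and there is a branch $\chi:T\to T$ of $h^{-k}$ with $\chi\circ h^k=\mathrm{id}$ on $G'$. As $\chi$ contracts the metric of $\Omega$ uniformly, $\bigcup_m\chi^m(Q')$ is bounded for every compact $Q'\subset T$. Since $\cl G=G\cup\{p\}$, the set $Q=G\cap\{1\leq|z-p|\leq C\}$ is compact. If $C$ is large enough, then every $y\in G$ with $|y-p|\leq1$ has an iterate $f^{km}(y)$ in $Q$, because $y$ escapes. Then $\psi^{-1}(y)\in\chi^m(\psi^{-1}(Q))$, which proves the assertion.

By the boundary bumping theorem \cite[Chapter 5]{Nad}, the continuum $\cl G\cup\{\infty\}$ contains arbitrarily small nondegenerate continua through $p$. Near $v$ the map $f^s$ is a power map in suitable coordinates. So the preimage near $v$ of a sufficiently small one of these continua is a nondegenerate continuum $Z\subset D(v)$ through $v$, with $Z\setminus\{v\}\subset I(f)$. Let $\Lambda$ be a component of $Z\setminus\{v\}$. By boundary bumping again, $v\in\cl\Lambda$. The set $X=\psi^{-1}(\Lambda)$ is connected, and $h^s(X)$ lies in a compact subset of $T$. So $X$ is bounded, and $\cl X$ is a compact subset of a tract of $h$.

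The images of $X$ under the branches of $h^{-n}$ cover $h^{-n}(X)$, and applying $\psi$ gives (i). In (ii), the set $\psi^{-1}(\Lambda_k)$ is an $n_k$-th pullback of $X$ under $h$. Its diameter tends to $0$ by Lemma~\ref{lem_normal}(a) applied to $h$. If $y_k\to y\in I(f)$, then $\psi^{-1}(y_k)\to\psi^{-1}(y)$. So the sets $\psi^{-1}(\Lambda_k)$ converge to the point $\psi^{-1}(y)$, and (ii) follows from the continuity of $\psi$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, (c)$\Rightarrow$(d)]
Suppose first that $v\in\J(f)$ is an asymptotic value, and let $V$ be an island over $v$ that contains no preimage of $v$. Take $\Lambda$ from Proposition~\ref{prop_leg} and $y_0\in V\cap f^{-1}(\Lambda)$. Every lift of order one through $y_0$ lies in $V$. It is unbounded, since otherwise its closure would contain a preimage of $v$, necessarily in $V$.

As $y_0\notin P(f)$, the iterated preimages of $y_0$ accumulate at every point of $\J(f)$. So there are $n_k\to\infty$ and $y_k\in f^{-n_k}(y_0)$ converging to a point of $I(f)$. A lift of order $n_k+1$ through $y_k$ is mapped by $f^{n_k}$ to a lift of order one through $y_0$, and is therefore unbounded. This contradicts (ii). Hence $\J(f)$ contains no asymptotic value.

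Suppose next that there are $\eps>0$ and distinct islands $V_k$ over one point $v$ with outer preimages $Y_k\subset f^{-n_k}(V_k)$ such that $\diam Y_k>\eps$. We may assume that $\eps<\diam(P(f)\cup\{\infty\})$. Since $V_k\to\infty$, we have $n_k\to\infty$, and we may assume that $V_k^+\subset E_K$. Then $Y_k$ is a bounded Jordan domain, and $\cl{Y_k}$ contains exactly one preimage $c_k$ of $v$ under $f^{n_k+1}$. Take $\Lambda$ from Proposition~\ref{prop_leg} and fix $y\in\Lambda$.

Each point of $\partial D(v)$ can be joined to $y$ in $\cl{D(v)}\setminus\{v\}$ by a curve whose hyperbolic length in $D^+(v)\setminus\{v\}$ is at most a fixed constant. The lifts of these curves to $V_k^+\subset W$ have uniformly bounded length in $W$, by Pick's theorem. By Lemma~\ref{lem_dense}(b), each point of $\partial Y_k$ is therefore within spherical distance $o(1)$ of a point of $Y_k\cap f^{-(n_k+1)}(y)$. The latter point lies on a lift of $\Lambda$ of order $n_k+1$. This lift is contained in $Y_k$ and has $c_k$ in its closure.

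If all these lifts had diameter at most $\eps/4$, then for large $k$ the curve $\partial Y_k$ would lie in the spherical disk of radius $\eps/3$ about $c_k$. As $\diam Y_k>\eps$, the domain $Y_k$ would then contain the whole complement of that disk. This is impossible, because $Y_k$ omits $P(f)\cup\{\infty\}$. So for large $k$ there is a lift $\Lambda_k\subset Y_k$ with $\diam\Lambda_k>\eps/4$.

Along a subsequence, the closures of the $\Lambda_k$ converge in the Hausdorff metric of the sphere to a nondegenerate continuum. Let $Z\subset\C$ be a nondegenerate subcontinuum of it. Since $f^j(\Lambda_k)\subset E_R$ for $1\leq j\leq n_k$, we have $|f^j|\geq R$ on $Z$ for all $j\geq1$. By Lemma~\ref{lem_cont}, $Z$ contains an escaping point. This contradicts (ii) and completes the proof of Theorem~\ref{thm_main}.
\end{proof}

\section{Growth conditions}\label{sec_growth}

In this section $f$ is geometrically finite with no asymptotic value in $\J(f)$. By Theorem~\ref{thm_main} and Lemma~\ref{lem_outer}, $f$ is docile if and only if $\delta(V)\to0$ as $V$ runs through the islands. We enlarge $r_0$ so that $D_{r_0}$ contains all the disks $D^+(v)$. We discard finitely many islands, so that always $V^+\subset E_{r_0}$. Below, $V$ is an island over $v$ with centre $c$, and $d=\deg(f,c)$.

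\begin{Lemma}\label{lem_koebe}
The set $\widetilde V$ lies within Euclidean distance $2\log d+C$ of a logarithm of $c$, where $C$ does not depend on $V$.
\end{Lemma}

\begin{proof}
There is a conformal isomorphism $u:\D\to V^+$ with $f(u(\zeta))=v+r\zeta^d$, where $r$ is the radius of $D^+(v)$. Then $V=u(\{|\zeta|<q^{-1/d}\})$. Since $u$ omits $0$, Koebe's theorem gives $|u'/u|\leq4/(1-|\zeta|^2)$. Hence
\begin{equation}\label{eq_koebe}
|\log u(\zeta)-\log c|\leq2\log\frac{1+|\zeta|}{1-|\zeta|},
\end{equation}
and the claim follows from $1-q^{-1/d}\geq1/(Cd)$.
\end{proof}

If $f$ has finite order $\rho$, then Jensen's formula for $f-v$ on the circle $|z|=2|c|$ gives
\begin{equation}\label{eq_jensen}
d=O(|c|^{\rho'})\qquad\text{for every }\rho'>\rho .
\end{equation}

\subsection{Order and local degree}
We use Tsuji's estimate for harmonic measure \cite[Theorem III.67]{Tsu} in the following form. Let $\Omega$ be a domain that contains no circle about $0$, and let $\beta(s)$ be the angular measure of $\Omega\cap\{|z|=s\}$. Let $\omega\geq0$ be bounded and harmonic on $\Omega\cap D_t$, with boundary values $0$ on $\partial\Omega\cap D_t$. Then, for $z_0\in\Omega$ with $|z_0|<t/4$,
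\begin{equation}\label{eq_tsuji}
\pi\int_{2|z_0|}^{t/2}\frac{ds}{s\beta(s)}\leq\log\frac{\sup\omega}{\omega(z_0)}+C ,
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm_growth}]
Write $r=r_-(V)$. It suffices to find $\kappa>0$ such that $\log r\geq\kappa\log|c|$ for all but finitely many islands. Indeed, $\widetilde V$ has Euclidean diameter $O(\log|c|)$ by Lemma~\ref{lem_koebe}. So $\Delta(V)$ is then bounded, and Lemma~\ref{lem_Delta} applies.

If $\alpha<1/2$, then Lemma~\ref{lem_koebe} gives $\log r\geq(1-2\alpha)\log|c|-C$, as required. Otherwise $\rho<\infty$, and we choose $\rho'>\rho$ with $1/\alpha+1/\rho'>2$. We may assume that $\ell=\log(|c|/8r)$ is positive. Fix a tract $T$, and let $\beta_1$ and $\beta_2$ be the angular measures of $T$ and of $V^+$. These domains are disjoint, so $\beta_1+\beta_2\leq2\pi$.

We apply \eqref{eq_tsuji} twice with $t=|c|/2$. On $T$ we take $\omega=\log(|f|/r_0)$ and a fixed point $z_0$. On $V^+$ we take $\omega=-\log|u^{-1}|$, with $u$ as above, and a point $z_0\in\cl V$ of modulus $r$. In the second case $\omega(z_0)\geq(\log q)/d$, and $\omega\leq C$ on $V^+\cap D_t$ by \eqref{eq_koebe}. For all but finitely many islands we obtain
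\[
\pi\int_{2r}^{|c|/4}\frac{ds}{s\beta_1(s)}\leq\rho'\log|c|+C,\qquad
\pi\int_{2r}^{|c|/4}\frac{ds}{s\beta_2(s)}\leq\alpha\log|c|+C .
\]
By the Cauchy--Schwarz inequality,
\[
2\pi\ell\geq\int_{2r}^{|c|/4}(\beta_1+\beta_2)\frac{ds}s\geq\pi\ell^2\Bigl(\frac1{\rho'\log|c|+C}+\frac1{\alpha\log|c|+C}\Bigr).
\]
So $\limsup\ell/\log|c|\leq2/(1/\alpha+1/\rho')<1$, which gives $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_order}]
By the Denjoy--Carleman--Ahlfors theorem \cite[XI, \S4]{Nev}, the inverse of a function of order $\rho<1$ has at most one direct singularity, and there is one over $\infty$. An asymptotic value in $\J(f)$ would give a second, so there is none. By \eqref{eq_jensen}, Theorem~\ref{thm_growth} applies with any $\alpha\in(\rho,1)$.
\end{proof}

\subsection{The exact criterion for finite order}
Since $A'(x)\to0$ as $x\to\infty$, taking logarithms twice shows that
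\begin{equation}\label{eq_A}
A(Cx^k)-A(x)\to0\quad(x\to\infty)\qquad\text{for all fixed }C,k>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
As $f$ has finite order, and by \eqref{eq_EL}, all branches of $F^{-1}$ satisfy
\begin{equation}\label{eq_two}
\Rea F^{-1}(\zeta)\geq C^{-1}\log\Rea\zeta,\qquad|F^{-1}(\zeta)-F^{-1}(\zeta')|\leq C\log(2+|\zeta-\zeta'|)
\end{equation}
whenever $\Rea\zeta$ and $\Rea\zeta'$ are sufficiently large.

For an island $V$ put $a_0=\log r_-(V)$, $b_0=\log r_+(V)$, and $a_{i+1}=\log a_i$, $b_{i+1}=\log b_i$. Thus $A(b_i)-A(a_i)=A(r_+(V))-A(r_-(V))$ as long as $a_i\geq0$. Let $Y_0=V$ and let $Y_{i+1}$ be any component of $f^{-1}(Y_i)$. Let $e_i$ be the Euclidean diameter of $\widetilde Y_i$. By Lemma~\ref{lem_koebe} and \eqref{eq_jensen}, $e_0\leq Cb_0$.

Choose $C_1$ large compared with these constants, and then $t_1$ large compared with $C_1$ and $r_0$. Induction using \eqref{eq_two} gives
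\begin{equation}\label{eq_track}
\log r_-(Y_i)\geq a_i/C_1\quad\text{and}\quad e_i\leq C_1b_i\qquad\text{as long as }a_i\geq t_1 .
\end{equation}
Given $t\geq t_1$ and an island with $a_0\geq t$, let $m$ be the index with $t\leq a_m<e^t$.

Suppose that $A(r_+(V))-A(r_-(V))\to0$, and fix $t$. Since $a_m$ lies in a fixed compact interval, $b_m\leq2a_m$ for all but finitely many islands. For these, \eqref{eq_track} shows that $\Delta(Y_m)$ is bounded by a constant independent of $t$. It also shows that $Y_0,\dots,Y_m$ lie in $\{\log|z|\geq t/C_1\}$. If $t$ is large, then these sets have small spherical diameter, and $\delta(Y_m)$ is small by Lemma~\ref{lem_Delta}. As $t$ is arbitrary, $\delta(V)\to0$.

Suppose now that $A(r_+(V))-A(r_-(V))\geq\eps>0$ for infinitely many islands. Let $z_0^-,z_0^+\in\cl V$ have minimal and maximal modulus, and let $z_i^\pm$ be the corresponding points of $\cl{Y_i}$. We now make a particular choice of the $Y_i$. Fix one branch of $F^{-1}$. Take $\widetilde Y_i$ so that the logarithm of $z_i^-$ in its closure has imaginary part in $[-\pi,\pi]$, and let $Y_{i+1}=\exp(F^{-1}(\widetilde Y_i))$. The second estimate in \eqref{eq_two}, with $\zeta'$ fixed, gives $\log|z_{i+1}^-|\leq C\log\log|z_i^-|$. The first gives $\log|z_{i+1}^+|\geq C^{-1}\log\log|z_i^+|$. If $C_1$ and $t_1$ were chosen large enough, the same induction as before yields
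\[
\log|z_m^-|\leq C_1a_m,\qquad\log|z_m^+|\geq b_m/C_1 .
\]
By \eqref{eq_A} we can fix $t$ so large that $a_m\geq t$ and $A(b_m)-A(a_m)\geq\eps$ imply $b_m/C_1\geq C_1a_m+1$. Then $1\leq|z_m^-|\leq\exp(C_1e^t)$ and $|z_m^+|\geq e|z_m^-|$. So $\diam Y_m$ is bounded below for infinitely many islands, and $f$ is not docile.
\end{proof}

\appendix
\section{Postsingularly finite maps with non-landing rays}\label{app}

Here we prove Theorem~\ref{thm_example}. The functions belong to the class of real entire functions with prescribed critical values studied by MacLane and Vinberg; see \cite{EY}. Bergweiler, Fagella and Rempe \cite{BFR} used functions of this class with rapidly growing multiplicities to obtain Julia sets that are not locally connected. We give a direct construction, because we need bounds for the zeros.

\subsection*{Construction of the map}
Fix $k\geq2$. Consider the monic polynomials with real zeros $0=\xi_1\geq\dots\geq\xi_k=-1$ of multiplicities $d_1,\dots,d_k$. They are parametrised by the simplex of gap lengths $\xi_j-\xi_{j+1}$. The maximum $m_j$ of the polynomial on the $j$-th gap is a continuous function on the simplex, and it vanishes exactly when that gap has length zero. By the Knaster--Kuratowski--Mazurkiewicz lemma the closed sets $\{m_j=\max_im_i\}$ have a common point. There all the $m_j$ are equal and positive. After affine changes of variable we obtain a polynomial
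\[
p_k(z)=\prod_{j=1}^k\Bigl(1+\frac z{a_{j,k}}\Bigr)^{d_j},\qquad0<a_{1,k}<\dots<a_{k,k},\qquad\sum_{j=1}^k\frac{d_j}{a_{j,k}}=1,
\]
whose maximum between any two consecutive zeros is $1$. Counting critical points shows that its only critical values are $0$ and $1$. Clearly $|p_k(z)|\leq e^{|z|}$ and $a_{j,k}\geq N_j$.

Let $2\leq j\leq k$ and $N=N_{j-1}$. Write $p_k=P_1P_2$, where $P_1$ is the product of the first $j-1$ factors, and let $b=P_2'(0)$. On $[-1/(2b),0]$ we have $0\leq p_k\leq1$ and $P_2\geq1/2$, so $0\leq P_1\leq2$. Markov's inequality for the derivative of a polynomial gives $1-b=P_1'(0)\leq8N^2b$, and hence $b\geq1/(9N^2)$. It follows that, with an absolute constant $C_0$,
\begin{equation}\label{eq_small}
p_k(-x)\leq(1+x)^Ne^{-x/(9N^2)}\leq\tfrac14\qquad\text{if }C_0N_{j-1}^4\leq x\leq a_{j,k}.
\end{equation}
Since $p_k$ takes the value $1$ between $-a_{j,k}$ and $-a_{j-1,k}$, we get $a_{j-1,k}\leq C_0N_{j-1}^4$.

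Along a subsequence, $p_k$ converges locally uniformly to an entire function $\Phi$, and $a_{j,k}\to a_j$ with
\[
N_j\leq a_j\leq C_0N_j^4 .
\]
We have $|\Phi(z)|\leq e^{|z|}$ and $\Phi(0)=\Phi'(0)=1$. The Taylor coefficients of $\Phi$ are nonnegative, $0\leq\Phi\leq1$ on $(-\infty,0]$, and $|\Phi(x+iy)|$ is nondecreasing in $|y|$. By Hurwitz's theorem the zeros of $\Phi$ are the points $-a_j$, of multiplicity $d_j$. The other critical points are simple, one in each interval $(-a_{j+1},-a_j)$, and have critical value $1$. On any disk in $\C\setminus\{0,1\}$, the branches of the $p_k^{-1}$ form a normal family, and every branch of $\Phi^{-1}$ is a limit of these. So $S(\Phi)=\{0,1\}$.

Let $\log\Phi$ be the branch that is real on $(-a_1,\infty)$. In the upper half-plane we have $\Ima\log\Phi>0$ and $\Ima(\Phi'/\Phi)<0$, as for the $p_k$. The second inequality makes $\log\Phi$ injective there. Its imaginary part has the boundary value $\pi N_j$ on $(-a_{j+1},-a_j)$.

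Take the disks of radius $1/2$ about $0$ and $1$ to define islands. Every island that meets $\R$ contains a preimage of $0$ or $1$. So if $\Phi$ had an asymptotic value, an island of the second kind would lie in the upper half-plane, by symmetry. Over $1$ this contradicts the injectivity of $\log\Phi$. Over $0$ it contradicts $\Ima\log\Phi>0$. Thus $\Phi$ has no asymptotic values.

Let $-\mu$ be the critical point in $(-a_2,-a_1)$, so that $\mu>2$, and put
\[
f(z)=\Phi(\mu(z-1)).
\]
Then $f(0)=f(1)=1$ and $f'(1)=\mu$. Hence $P(f)=\{0,1\}\subset\J(f)$, and so $\J(f)=\C$. The zeros of $f$ are $c_k=1-a_k/\mu$. Since $d_k\leq a_k$, we have $\deg(f,z)=O(|z|)$.

\subsection*{Docility}
By \eqref{eq_A} we may test the condition of Theorem~\ref{thm_finite} on the islands of $\Phi$ instead of those of $f$. The islands over $1$ have degree at most $2$, so they satisfy it by Lemma~\ref{lem_koebe}. Let $V_k$ be the island with centre $-a_k$. It does not meet the vertical line through the critical point in $(-a_k,-a_{k-1})$, on which $|\Phi|\geq1$. Together with \eqref{eq_small} and Lemma~\ref{lem_koebe}, this gives
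\[
N_{k-1}\leq r_-(V_k)\leq C_0N_{k-1}^4,\qquad N_k\leq r_+(V_k)\leq Cd_k^2a_k\leq CN_k^6 .
\]
So $A(r_+(V_k))-A(r_-(V_k))=A(N_k)-A(N_{k-1})+o(1)$. This proves Theorem~\ref{thm_example}(a).

\subsection*{A ray that does not land}
A \emph{ray tail} is a curve $\gamma:[t_0,\infty)\to I(f)$ such that each $f^n\circ\gamma$ is injective and tends to $\infty$ as $t\to\infty$, and such that $f^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. A \emph{dynamic ray} is a maximal curve, defined on an open interval, all of whose tails are ray tails. It \emph{lands} if it has a limit at its initial end.

Assume that $A(N_k)-A(N_{k-1})$ is unbounded. As in \cite{R07}, we obtain the ray as a limit of preperiodic rays, each of which follows the previous one for a long time. Here they turn back along it, and the large islands take over the role played there by the asymptotic value.

Let $\Omega=\C\setminus(-\infty,1]$, with hyperbolic distance $d_\Omega$. Since $f((-\infty,1])\subset[0,1]$, we have $f^{-1}(\Omega)\subset\Omega$. Let $\Theta=\log f$ on $\Omega$ be real on $(1,\infty)$. By the above, $\Theta$ is injective and preserves the sign of the imaginary part. As $f$ has no singular values in $E_1$, the inverse of $\Theta|_{(1,\infty)}$ extends holomorphically to the right half-plane, with values in $\Omega$. So for each $j\in\Z$ there is a branch $\varphi_j:\Omega\to\Omega$ of $f^{-1}$ with $\Theta\circ\varphi_j=\Log+2\pi ij$, where $\Log$ is the principal branch.

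The maps $\varphi_j$ do not increase $d_\Omega$. Pick's theorem, applied to $\Theta^{-1}$ and to $\Log$, also gives
\begin{equation}\label{eq_pick}
d_\Omega(\varphi_j(z),\varphi_0(z'))\leq\frac{|\Log z-\Log z'|+2\pi|j|}{\min(\log|z|,\log|z'|)},\qquad|\Log z-\Log z'|\leq2d_\Omega(z,z')
\end{equation}
for $z,z'\in\Omega$, where the first inequality requires $|z|,|z'|>1$.

Let $\gamma:\R\to(1,\infty)$ be an increasing homeomorphism with $f(\gamma(t))=\gamma(t+1)$. For a word $u=(u_1,\dots,u_n)$ of integers put $\varphi_u=\varphi_{u_1}\circ\dots\circ\varphi_{u_n}$ and $\gamma_u(t)=\varphi_u(\gamma(t+n))$.

\begin{Lemma}\label{lem_hook}
For all $T>0$ and $\eps\in(0,1]$ there is a nonempty word $u$ with the following properties.
\begin{enumerate}[(i)]
\item $d_\Omega(\gamma_u(t),\gamma(t))\leq\eps$ for all $t\geq-T$.
\item For every $s\in[0,T]$ there is $t<-T$ with $d_\Omega(\gamma_u(t),\gamma(s))\leq\eps$.
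\end{enumerate}
\end{Lemma}

\begin{proof}
Let $k$ be large, $j=N_{k-1}/2$, $j'=N_1/2$ and $\eta=\gamma_{(j,j')}$. We first show that $\eta(t)\to c_k$ as $t\to-\infty$. At the simple critical point $0$, which is a local maximum of $f|_\R$, the map $\Theta$ has the boundary value $\pi iN_1$ from above. By the local form of $\Theta$ and its injectivity, $\varphi_{j'}(\gamma(t))$ tends to $0$ through the upper half-plane. So $\Theta(\eta(t))$ has real part tending to $-\infty$ and imaginary part in $(\pi N_{k-1},\pi N_{k-1}+\pi)$. The far left part of the strip $\pi N_{k-1}<\Ima\zeta<\pi N_k$ is the image under $\Theta$ of a small upper half-neighbourhood of $c_k$. Hence $\eta(t)\to c_k$.

Define $\tau$ by $\log\gamma(\tau)=(100/\eps)N_{k-1}$. For $t\geq\tau$, \eqref{eq_pick} gives first $d_\Omega(\varphi_{j'}(\gamma(t+2)),\gamma(t+1))\leq1$, and then
\begin{equation}\label{eq_close}
d_\Omega(\eta(t),\gamma(t))\leq\frac{2+\pi N_{k-1}}{\log\gamma(\tau)-2}\leq\eps .
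\end{equation}
Let $m=\lceil\tau+T+2\rceil$, and let $u$ consist of $m$ zeros followed by $j,j'$. Then $\gamma_u(t)=\varphi_0^m(\eta(t+m))$, and (i) follows from \eqref{eq_close}.

We have $A(f(x))\leq A(x)+2$ for large $x$. Hence $A(\gamma(T+m))\leq A(N_{k-1})+C(T,\eps)$, while $A(|c_k|)\geq A(N_k)-1$ for large $k$. By our assumption we can choose $k$ arbitrarily large with $|c_k|>\gamma(T+m)$. For $s\in[0,T]$ we then have
\[
|\eta(\tau)|\leq e^2\gamma(\tau)<\gamma(\tau+2)\leq\gamma(s+m)<|c_k| .
\]
So there is $t'<\tau$ with $|\eta(t')|=\gamma(s+m)$. By \eqref{eq_pick},
\[
d_\Omega\bigl(\varphi_0(\eta(t')),\gamma(s+m-1)\bigr)\leq\pi/\log\gamma(s+m)\leq\eps .
\]
Applying $\varphi_0^{m-1}$ gives (ii), with $t=t'-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_example}(b)]
We define words $U_i$ of lengths $n_i$, numbers $T_i$, and times $t_{i,0},t_{i,1}$ recursively, starting from the empty word $U_0$. Given $U_i$, choose $T_i\geq n_i+1$ larger than all earlier $T_{i'}$ and $|t_{i',s}|$. Let $u$ be the word from Lemma~\ref{lem_hook} for $T=T_i$ and $\eps=2^{-i}$, and put $U_{i+1}=U_iu$. Then
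\[
\gamma_{U_{i+1}}(t)=\varphi_{U_i}(\gamma_u(t+n_i)),\qquad\gamma_{U_i}(t)=\varphi_{U_i}(\gamma(t+n_i)).
\]
By (i), these points are at distance at most $2^{-i}$ when $t\geq-T_i$. By (ii), for $s\in\{0,1\}$ there is $t_{i,s}<-T_i$ with $d_\Omega(\gamma_{U_{i+1}}(t_{i,s}),\gamma_{U_i}(s))\leq2^{-i}$.

Hence the $\gamma_{U_i}$ converge, uniformly on every interval $[t_0,\infty)$, to a curve $\gamma_\infty:\R\to\Omega$. Moreover,
\begin{equation}\label{eq_return}
t_{i,s}\to-\infty\quad\text{and}\quad\gamma_\infty(t_{i,s})\to\gamma_\infty(s)\qquad(i\to\infty,\ s\in\{0,1\}).
\end{equation}
Running the same estimate with the initial word $U_i$ removed gives
\begin{equation}\label{eq_shadow}
d_\Omega\bigl(f^{n_i}(\gamma_\infty(t)),\gamma(t+n_i)\bigr)\leq2^{1-i}\qquad(t\geq-T_i).
\end{equation}
Since $\varphi_0$ does not increase distances, $d_\Omega(\gamma(t+n_i),\gamma(t'+n_i))\geq d_\Omega(\gamma(t),\gamma(t'))$. So \eqref{eq_shadow} shows that every $f^n\circ\gamma_\infty$ is injective.

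The Taylor coefficients of $f$ at $1$ are nonnegative. Therefore $|z-1|\leq\gamma(s)-1$ implies $|f(z)-1|\leq\gamma(s+1)-1$. We claim that
\[
|f^n(\gamma_\infty(t))-1|>\gamma(t+n-1)-1\qquad\text{for all }n\geq0,\ t\in\R .
\]
If this failed for some $n$ and $t$, it would fail for the same $t$ and all larger $n$. That contradicts \eqref{eq_shadow} and \eqref{eq_pick}, because $\gamma(s-1)/\gamma(s)\to0$ as $s\to\infty$.

Thus all tails of $\gamma_\infty$ are ray tails. By \eqref{eq_return}, as $t\to-\infty$ the curve accumulates at the two distinct points $\gamma_\infty(0)$ and $\gamma_\infty(1)$. So it cannot be extended, and it is a dynamic ray that does not land.
\end{proof}

\end{document}
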